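\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\SWAP}{\mathrm{SWAP}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Depth-two entanglement spectroscopy with the optimal number of copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near-term quantum computers are short of coherence time, qubits, and repetitions, and an algorithm that saves one of these usually spends another. An example is entanglement spectroscopy, where one measures the moments $R_n=\Tr(\rho_A^n)$ of a pure state $\ket{\psi}$ on systems $AB$. Suba\c{s}\i, Cincio, and Coles [J. Phys. A {\bf 52}, 044001 (2019)] reduced the circuit depth to two, at the price of using $2n$ copies of $\ket{\psi}$ per run and measuring $R_n^2$ in place of $R_n$. Here we show that this price need not be paid. A depth-two circuit on $n$ copies, with no ancillas and no feed-forward, outputs a sign whose mean is $R_n$. The total number of copies needed for additive error $\eps$ drops from order $n/\eps^4$ to order $n/\eps^2$. With $2n-1$ copies per run, the same construction estimates all of $R_2,\dots,R_n$ from $O(n/\eps^2)$ copies in total. This removes a factor $\log n$ from the best previous bound for circuits of any depth. The counts are optimal: every algorithm for $R_n$ needs $\Omega(n/\eps^2)$ copies in total, and with only $n-1$ copies per run the total is exponential in the system size.
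\end{abstract}

\maketitle

\section{Introduction}

Simulating many-body systems is one of the main hopes for quantum computers, and much of it will be attempted on noisy devices without error correction~\cite{preskill}. An algorithm for such a device has three costs. Its depth sets how much decoherence it suffers, its width sets whether it fits on the machine, and its number of state preparations sets how long the experiment takes. Lowering one cost tends to raise another, so it is useful to know which of these trade-offs are unavoidable.

In this paper we answer this question for the measurement step of entanglement spectroscopy. Let $\ket{\psi}$ be a pure state on systems $A$ and $B$, each of $k$ qubits, and let $\rho_A=\Tr_B\ket{\psi}\bra{\psi}$. The largest eigenvalues of $\rho_A$ carry signatures of the phase of matter~\cite{li}. They can be approximated from the moments
\begin{align}
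R_n=\Tr(\rho_A^n)\,,\qquad n=2,3,\dots,
\end{align}
through the Newton-Girard formula~\cite{song,jst}. The moments also give the R\'enyi entropies $S_n=(\ln R_n)/(1-n)$. The job of the quantum computer is to estimate them to some additive error $\eps$.

Johri, Steiger, and Troyer (JST)~\cite{jst}, building on Ref.~\cite{ekert}, did this with a controlled permutation of $n$ copies of $\ket{\psi}$. Their algorithm consumes $O(n/\eps^2)$ copies in total, but its depth grows as $kn$. Suba\c{s}\i, Cincio, and Coles~\cite{scc} then found that a depth of two gates is enough. Their algorithm, the Two-Copy Test (TCT), needs $2n$ copies per run, and its output has mean $R_n^2$. Taking the square root amplifies the statistical error, so the total number of copies rises to order $n/\eps^4$ in the worst case.

Later work improved these costs separately. Yirka and Suba\c{s}\i~\cite{yirka} narrowed both circuits using qubit resets. Quek, Kaur, and Wilde~\cite{qkw} reached constant depth with $n$ copies, using controlled swaps and an ancillary GHZ state that is prepared by mid-circuit measurement and feed-forward. Barthel~\cite{barthel} gave circuits for measuring the cyclic permutation whose depth is linear in $n$. Chen et al.~\cite{cwyz} showed that $O(n\log n/\eps^2)$ copies suffice to estimate $R_2,\dots,R_n$ together, and that $\Omega(n/\eps^2)$ are necessary. Shi et al.~\cite{shi} matched this upper bound with an explicit sequence of controlled swaps.

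Here we present an algorithm, which we call the Chain Test, that has the depth of the TCT together with the width and the statistical efficiency of the JST algorithm. It also estimates $R_2,\dots,R_n$ together from $O(n/\eps^2)$ copies, which closes the gap left in Refs.~\cite{cwyz,shi}. Table~\ref{tab} compares the algorithms. Like the TCT, and unlike the other algorithms in the table, the Chain Test needs access to both $A$ and $B$.

The algorithm combines two familiar facts. First, a cyclic permutation is a product of two layers of disjoint swaps. Second, on copies of a pure state, swapping the $B$ systems has the same effect as swapping the $A$ systems. The two layers do not commute while both act on $A$. Once one layer is moved to $B$, they act on different qubits and can be measured at the same time.

Related ingredients have appeared before. The TCT, and the circuit of Tarabunga and Haug for the fourth realignment moment~\cite{tarabunga}, are closed rings of Bell measurements. Chains and loops of singlet projections were used in Ref.~\cite{bartkiewicz} to obtain invariants of two-qubit mixed states. Ref.~\cite{shi} reads successive moments from running products of ancilla outcomes. Ref.~\cite{liu} exploits access to $B$ when $B$ has only a few qubits. To our knowledge, the identity for open chains in Eq.~\eqref{eq:main}, the error bound in Eq.~\eqref{eq:max}, and the lower bound in Eq.~\eqref{eq:width} are new.

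Below, we first review permutation operators and Bell measurements. We then present the circuit, analyze its statistical noise, and show that its costs cannot be lowered. Finally, we extend it to qubit resets, mixed states, and other quantities. The longer proofs are in the Appendices.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{llllll}
Algorithm & Copies per run & Ancillas & Depth & Total copies, $R_n$ & Total copies, $R_2,\dots,R_n$\\
\hline
JST~\cite{jst} & $n$ & 1 & $O(kn)$ & $O(n/\eps^2)$ & --\\
TCT~\cite{scc} & $2n$ & 0 & 2 & $\Theta(n/\eps^4)$ & --\\
Quek et al.~\cite{qkw} & $n$ & $O(kn)$ & $O(1)$, feed-forward & $O(n/\eps^2)$ & --\\
Shi et al.~\cite{shi} & $n$ & 1 & $O(kn)$ & $O(n/\eps^2)$ & $O(n\log n/\eps^2)$\\
Chain Test & $n$ & 0 & 2 & $\Theta(n/\eps^2)$ & $O(n\log n/\eps^2)$\\
Chain Test & $2n-1$ & 0 & 2 & $\Theta(n/\eps^2)$ & $\Theta(n/\eps^2)$\\
\end{tabular}
\end{ruledtabular}
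\caption{Worst-case costs for additive error $\eps$ and success probability $2/3$. Depths exclude state preparation. A dash means that the algorithm, as published, uses a separate circuit for each order.}
\label{tab}
\end{table*}

\section{Background}

\subsection{Permutations of copies of a pure state}

We write the Schmidt decomposition as
\begin{align}\label{eq:schmidt}
\ket{\psi}=\sum_i\sqrt{\lambda_i}\,\ket{a_i}\ket{b_i}\,,\qquad \lambda_1\geq\lambda_2\geq\cdots,
\end{align}
so that $R_m=\sum_i\lambda_i^m$ and $R_1=1$. The $j$-th copy of $\ket{\psi}$ occupies registers $A_j$ and $B_j$, and $\langle\,\cdot\,\rangle$ denotes an expectation value in the product of all copies. Taking $A$ and $B$ to have equal size only simplifies the gate counts.

For a permutation $\sigma$, let $P_A(\sigma)$ move the content of each $A_j$ to $A_{\sigma(j)}$, and define $P_B(\sigma)$ likewise. If $c$ is a cycle of length $n$, then $\langle P_A(c)\rangle=R_n$~\cite{ekert}. Since the copies are pure and identical,
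\begin{align}\label{eq:sym}
P_A(\sigma)P_B(\sigma)\ket{\psi}^{\otimes n}=\ket{\psi}^{\otimes n}\,.
\end{align}

\subsection{Swaps via Bell measurements}

The swap of two $k$-qubit registers can be measured in depth two~\cite{garcia,cincio}. One applies a CNOT from the $q$-th qubit of the first register to the $q$-th qubit of the second, then a Hadamard to each control, and reads out bits $x_q$ and $y_q$. The outcome $x_q=y_q=1$ corresponds to the singlet, which is the only antisymmetric Bell state. Hence
\begin{align}\label{eq:sign}
s=(-1)^{x_1y_1+\dots+x_ky_k}
\end{align}
is the measured eigenvalue of the swap. If this is done on several disjoint pairs of registers, the mean of any product of the signs is the expectation value of the corresponding product of swaps.

The TCT applies this measurement to copies labeled $1,\dots,n$ and $1',\dots,n'$. It pairs $B_j$ with $B_{j'}$ and $A_j$ with $A_{(j+1)'}$, with $j+1$ taken modulo $n$. It then multiplies all $2n$ signs, and this product has mean $R_n^2$~\cite{scc}.

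\section{Main Result}

Our main result is a depth-two circuit on $n$ copies whose output has mean $R_n$. We begin with the smallest case that goes beyond the purity.

\subsection{Special case of $n=3$, $k=1$}

Take three copies of a two-qubit state. Make a Bell measurement on $B_1B_2$, with sign $s_1$, and another on $A_2A_3$, with sign $s_2$. Then
\begin{align}
\E[s_1s_2]&=\langle\SWAP_{A_2A_3}\,\SWAP_{B_1B_2}\rangle\nonumber\\
&=\langle\SWAP_{A_2A_3}\,\SWAP_{A_1A_2}\rangle=R_3\,.
\end{align}
The second equality follows from Eq.~\eqref{eq:sym}, and the third holds because the two swaps compose to a three-cycle. The circuit has six qubits and two CNOTs, where the TCT has twelve qubits and six CNOTs. The same data also give the purity, since $\E[s_1]=\E[s_2]=R_2$.

\subsection{Circuit for general $n$ and $k$}

\begin{figure}[t]
\[
\begin{array}{ccccccccc}
A_1& &A_2&\overset{s_2}{\longleftrightarrow}&A_3& &A_4&\overset{s_4}{\longleftrightarrow}&A_5\\
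|& &|& &|& &|& &|\\
B_1&\overset{s_1}{\longleftrightarrow}&B_2& &B_3&\overset{s_3}{\longleftrightarrow}&B_4& &B_5
\end{array}
\]
\caption{The Chain Test on $L=5$ copies. Each column is a copy of $\ket{\psi}$. Each arrow is a Bell measurement of two $k$-qubit registers and yields one sign. For example, $s_2s_3$ has mean $R_3$, and $s_1s_2s_3s_4$ has mean $R_5$.}
\label{fig}
\end{figure}

The Chain Test is shown in Fig.~\ref{fig}. Place $L$ copies in a row. For $j=1,\dots,L-1$, \emph{link} $j$ is a Bell measurement of $B_jB_{j+1}$ if $j$ is odd, and of $A_jA_{j+1}$ if $j$ is even. Let $s_j$ be its sign, as in Eq.~\eqref{eq:sign}.

No register belongs to two links. The circuit is therefore one layer of $k(L-1)$ CNOTs followed by one layer of $k(L-1)$ Hadamards. If each copy occupies one column of a square grid of qubits, every CNOT acts on nearest neighbors.

All correlations of the signs have a simple form. Let $J$ be any set of links, and suppose that its maximal stretches of consecutive links have lengths $\ell_1,\dots,\ell_r$. Then
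\begin{align}\label{eq:main}
\E\Big[\prod_{j\in J}s_j\Big]=R_{\ell_1+1}R_{\ell_2+1}\cdots R_{\ell_r+1}\,.
\end{align}
In particular, with $L=n$ copies,
\begin{align}\label{eq:n}
\E[s_1s_2\cdots s_{n-1}]=\Tr(\rho_A^n)\,.
\end{align}

To prove Eq.~\eqref{eq:main}, note that different stretches touch disjoint sets of copies. The expectation value thus factorizes, and it is enough to treat one stretch. Relabel its copies as $1,\dots,m$. Let $\sigma$ be the product of the transpositions $(j,j+1)$ over its $A$ links, and let $\tau$ be the product over its $B$ links. Both are their own inverses. Inserting Eq.~\eqref{eq:schmidt} gives
\begin{align}\label{eq:delta}
\langle P_A(\sigma)P_B(\tau)\rangle=\sum_{i_1,\dots,i_m}\lambda_{i_1}\cdots\lambda_{i_m}\prod_{j=1}^m\delta_{i_{\sigma(j)},\,i_{\tau(j)}}\,.
\end{align}
Because the links alternate, $\{\sigma(1),\tau(1)\}=\{1,2\}$, and $\{\sigma(j),\tau(j)\}=\{j-1,j+1\}$ for $1<j<m$. A nonzero term therefore has $i_1=i_2$ and $i_{j-1}=i_{j+1}$ for all such $j$, so all of its indices are equal. Conversely, equal indices satisfy every Kronecker delta. The sum is $\sum_i\lambda_i^m=R_m$, as claimed.

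We remark that the TCT circuit, with its copies listed as $1',1,2',2,\dots,n',n$, is our chain with $L=2n$ plus one link that closes it into a ring. Ignoring that link does not change the distribution of the other signs. The raw bit strings of a TCT experiment designed for $R_n^2$ therefore already contain unbiased estimates of all of $R_2,\dots,R_{2n}$.

\subsection{All moments from one circuit}

By Eq.~\eqref{eq:main}, every window of $m$ consecutive copies supplies a sign
\begin{align}
W_i^{(m)}=s_is_{i+1}\cdots s_{i+m-2}
\end{align}
with mean $R_m$. Fix $n\leq L$ and let $w=L-n+1$. Run the circuit $K$ times. For $2\leq m\leq n$, let $\hat R_m$ be the average of $W_1^{(m)},\dots,W_w^{(m)}$ over all runs. This is an unbiased average of $M=Kw$ signs, and the post-processing takes time $O((k+n)L)$ per run.

For every state and every $k$, the errors obey
\begin{align}
\Var(\hat R_m)&\leq\frac1M\min\Big\{m(1-R_m^2),\ \frac{1+R_2}{1-R_2}\Big\}\,,\label{eq:var}\\
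\E\Big[\max_{2\leq m\leq n}&(\hat R_m-R_m)^2\Big]\leq\frac{6n}{M}\,.\label{eq:max}
\end{align}
Both bounds are proved in Appendix~\ref{app:var}.

Now take $L=2n-1$ and $K=\lceil18/\eps^2\rceil$, with $\eps\leq1$. Then $M\geq18n/\eps^2$. By Eq.~\eqref{eq:max} and Markov's inequality, all of $R_2,\dots,R_n$ are obtained to within $\eps$, with probability at least $2/3$, from a total of
\begin{align}\label{eq:total}
N=KL\leq\frac{38\,n}{\eps^2}
\end{align}
copies. Taking medians over $O(\log(1/\delta))$ repetitions lowers the failure probability to $\delta$. More generally, $L=\lceil(1+\eta)n\rceil$ gives $N=O(n/(\eta\eps^2))$ for $0<\eta\leq1$.

For $L=n$, Eq.~\eqref{eq:n} and Chebyshev's inequality give $R_n$ from $\lceil3/\eps^2\rceil$ runs. Hoeffding's inequality and a union bound give all the moments from $O(\log n/\eps^2)$ runs.

Such a union bound is the source of the factor $\log n$ in Refs.~\cite{cwyz,shi}. Sliding the windows avoids it for the following reason. If the state is strongly entangled, overlapping windows are weakly correlated, so each $\hat R_m$ has a small error. If it is weakly entangled, most signs are $+1$, so the errors of $\hat R_m$ and $\hat R_{m+1}$ are nearly equal. In the proof these two effects balance exactly.

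\section{Statistical Noise}

To compare algorithms on a given state, let $C$ be the total number of copies times the variance of the estimate of $R_n$, in the limit of many runs. A sign with mean $\mu$ has variance $1-\mu^2$. The JST algorithm and the Chain Test with $L=n$ therefore both have
\begin{align}
C=n(1-R_n^2)\,.
\end{align}

The output of the TCT has variance $1-R_n^4$.\footnote{The expression used in Sec.~VI of Ref.~\cite{scc} is that of a $\{0,1\}$-valued output. The $\pm1$-valued output has the variance given here.} Propagating this error through the square root gives
\begin{align}
C_{\rm TCT}=n(1-R_n^2)\,\frac{1+R_n^2}{2R_n^2}\,.
\end{align}
This is larger for every entangled state. Moreover, the values $R_n=\eps$ and $R_n=4\eps$ lead to TCT means that differ by only $15\eps^2$. Telling them apart from that output takes $\Omega(\eps^{-4})$ runs, which explains the entry in Table~\ref{tab}.

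A long chain does better still. As $L\to\infty$, $C$ tends to the quantity $V_n$ in Eq.~\eqref{eq:V}. By Eq.~\eqref{eq:var}, $V_n$ never exceeds the JST value, and $V_n\leq3$ for every $n$ whenever $R_2\leq1/2$. For example, if $\ket{\psi}$ holds one ebit and $n=4$, then $C$ equals $4095/32\approx128$ for the TCT, $63/16\approx3.9$ for the JST algorithm, and $99/64\approx1.5$ for a long chain.

For the entropy itself, a small standard deviation $\Delta$ in $S_n$ requires $C/[(n-1)R_n\Delta]^2$ copies to leading order. This grows as $e^{4(n-1)S_n}$ for the TCT and as $e^{2(n-1)S_n}$ for the Chain Test.

We have assumed perfect state preparation. If each copy is instead $(1-p)\ket{\psi}\bra{\psi}+p\,\omega$ for some state $\omega$, then a window of $m$ copies is unaffected with probability $(1-p)^m$. The bias of $\hat R_m$ is thus at most $2mp$, however long the chain is.

\section{Lower Bounds}

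We now show that no algorithm can use substantially fewer copies, either in total or per run.

First, let $\eps\leq1/40$. Any algorithm that estimates $R_n$ to within $\eps$ for every $\ket{\psi}$, with probability at least $2/3$, uses
\begin{align}\label{eq:lower}
N\geq\frac{n}{522\,\eps^2}
\end{align}
copies, even if it measures all of them jointly. This is the bound of Ref.~\cite{cwyz}. In Appendix~\ref{app:total} we check that access to $B$ does not weaken it. Hence Eq.~\eqref{eq:total} is optimal up to a constant factor, and estimating all the moments costs no more than estimating the last one.

Second, consider algorithms that measure at most $n-1$ copies of $\ket{\psi}$ per run and keep only classical information between runs. The measurements may act on both $A$ and $B$, have any depth, and be chosen adaptively. Fix $n\geq2$ and let $\eps_n=n/(2n)^n$. For all sufficiently large $k$, estimating $R_n$ to within $\eps_n$ for every $\ket{\psi}$, with probability at least $2/3$, requires
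\begin{align}\label{eq:width}
N>2^{k/2-1}
\end{align}
copies. The proof is in Appendix~\ref{app:width}. Bounds of this kind are known for algorithms that receive only $\rho_A$~\cite{cchl,ye,zeng}. They do not imply Eq.~\eqref{eq:width}, because access to $B$ can bring an exponential saving~\cite{liu}.

A circuit with no gates between different copies is covered by Eq.~\eqref{eq:width}, so at least one layer of two-qubit gates is needed as well. The Chain Test with $L=n$ thus attains at once the smallest number of entangling layers, the smallest number of copies per run, and, up to a constant factor, the smallest total number of copies.

\section{Extensions}

\subsection{Qubit resets}

The links act on disjoint registers, so they can be measured in order, following the approach of Ref.~\cite{yirka}. After link $j-1$ is measured, only one register of copy $j$ is still needed. We keep it, reset the other qubits, prepare copy $j+1$ on them, and measure link $j$. A chain of any length then runs on $3k$ qubits, and no qubit has to stay coherent for more than two such rounds.

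For comparison, the narrowest TCT in Ref.~\cite{yirka} uses $4k$ qubits. The narrowest JST circuit there uses $3k+1$, including an ancilla that stays coherent through all $n$ preparations. These circuits all carry quantum information from one round to the next, so Eq.~\eqref{eq:width} does not apply to them.

\subsection{Mixed states}

For every $N$ there is a channel that maps $\rho^{\otimes N}$ to the average of $(\ket{\psi}\bra{\psi})^{\otimes N}$ over uniformly random purifications $\ket{\psi}$ of $\rho$~\cite{twz}. Our guarantee holds for each purification, and hence for this average. It follows that $\Theta(n/\eps^2)$ copies are necessary and sufficient for estimating $\Tr(\rho^2),\dots,\Tr(\rho^n)$ together, for an arbitrary mixed state $\rho$. This statement concerns only the number of copies, since the channel adds to the depth. It also does not cover the weighted moments $\Tr(O\rho^m)$, for which Ref.~\cite{cwyz} has the same logarithmic gap.

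\subsection{Observables and partial-transpose moments}

Register $A_1$ belongs to no link. If an observable $O$ is measured on it, with outcome $o$, then
\begin{align}
\E[o\,s_1\cdots s_{m-1}]=\Tr(O\rho_A^m)\,,
\end{align}
which is the quantity needed for virtual cooling~\cite{cotler}. Indeed, the only change to Eq.~\eqref{eq:delta} is that the delta with $j=1$ becomes a matrix element of $O$. The lists $(i_{\sigma(j)})_j$ and $(i_{\tau(j)})_j$ are rearrangements of each other. If they agree for all $j\geq2$, they also agree for $j=1$. All indices are again equal, and the sum is $\sum_i\lambda_i^m\bra{a_i}O\ket{a_i}$. For a Pauli observable $O$, the depth remains two.

Next, let $\ket{\psi}$ be a pure state on $ABC$, and consider the partial-transpose moments of $\rho_{AB}$. They equal $\langle P_A(c)P_B(c^{-1})\rangle$, where $c(j)=j+1$ modulo $n$~\cite{carteret}. Let $r(j)=-j$ modulo $n$. Applying $r$ to whole copies leaves the state unchanged, so
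\begin{align}
\Tr\big[(\rho_{AB}^{T_B})^n\big]=\langle P_A(cr)\,P_B(c^{-1}r)\,P_C(r)\rangle\,.
\end{align}
These three permutations send $j$ to $1-j$, $-1-j$, and $-j$. Each is its own inverse and so is a product of disjoint swaps. Bell measurements of these pairs therefore give the moment, including its sign, in depth two from $n$ copies. The TCT would use $2n$ copies and give only its square.

\section{Conclusions}

We have shown that the moments of a reduced state can be measured in depth two without extra copies and without loss of statistical efficiency. Compared with Ref.~\cite{scc}, the Chain Test uses half the qubits and fewer than half the gates, and it lowers the worst-case number of state preparations from order $n/\eps^4$ to order $n/\eps^2$. A chain longer by a constant factor gives all moments up to order $n$ at the same order of cost, which no measurement can improve.

Our optimality statements concern additive error in the moments. For the entropies of highly entangled states, collective measurements can use fewer copies~\cite{acharya}. We have also left unchanged the classical step from moments to eigenvalues, which is sensitive to errors. It would be interesting to know whether a constant-depth circuit can estimate the eigenvalues themselves to error $\eps$ from a number of copies that is polynomial in $1/\eps$ and independent of $k$.

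\appendix

\section{Bounds on the Statistical Error}\label{app:var}

\subsection{One moment}

We first compute the correlation of two windows in the same run. For $m,m'\geq2$ and $j\geq0$,
\begin{align}\label{eq:corr}
\E\big[W_i^{(m)}W_{i+j}^{(m')}\big]=
\begin{cases}
R_{j+1}R_{|j+m'-m|+1}\,, & j\leq m-2,\\
R_{m+m'-1}\,, & j=m-1,\\
R_mR_{m'}\,, & j\geq m.
\end{cases}
\end{align}
Each case follows from Eq.~\eqref{eq:main}. In the first, the windows share at least one link, and the shared signs square to one. What remains is two separated stretches, possibly empty, of lengths $j$ and $|j+m'-m|$. In the second case the windows join into one stretch, and in the third they are separated.

Set $m'=m$. The covariance of $W_i^{(m)}$ and $W_{i+j}^{(m)}$ is $R_{j+1}^2-R_m^2$ for $0\leq j\leq m-2$. It is $R_{2m-1}-R_m^2$ for $j=m-1$, and zero for larger $j$. These are all nonnegative, because $R_j$ is nonincreasing and $R_m^2\leq R_1R_{2m-1}$ by the Cauchy-Schwarz inequality. Since the runs are independent, $\Var(\hat R_m)\leq V_m/M$, where
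\begin{align}\label{eq:V}
V_m={}&1-R_m^2+2\sum_{j=2}^{m-1}(R_j^2-R_m^2)\nonumber\\
&+2(R_{2m-1}-R_m^2)\,.
\end{align}
Moreover, $M\,\Var(\hat R_m)\to V_m$ as $w\to\infty$.

For $j\geq2$ we have $R_j\leq\lambda_1^{j-2}R_2\leq R_2^{j/2}$, and also $R_{2m-1}\leq R_2$. Therefore
\begin{align}
V_m\leq1+2\sum_{j\geq1}R_2^j=\frac{1+R_2}{1-R_2}\,,
\end{align}
which is the second bound in Eq.~\eqref{eq:var}.

For the first bound, sort the $w$ windows of a run into $m$ classes according to $i$ modulo $m$. Windows in the same class are uncorrelated, so the variances of the class sums add up to $w(1-R_m^2)$. The variance of a sum of $m$ terms is at most $m$ times the sum of their variances. Averaging over runs gives $\Var(\hat R_m)\leq m(1-R_m^2)/M$.

\subsection{All moments}

If $R_2=1$, every sign is $+1$ and there is no error, so assume $R_2<1$. Define
\begin{align}
g_j=R_j-R_{j+1}=\sum_i\lambda_i^j(1-\lambda_i)\,.
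\end{align}
This sequence is nonnegative and nonincreasing, with $g_1=1-R_2$.

Fix $m$ with $2\leq m<n$, and let $D_i=W_i^{(m)}-W_i^{(m+1)}$, which has mean $g_m$. Applying Eq.~\eqref{eq:corr} to the four terms of $D_iD_{i+j}$ gives
\begin{align}
\E[D_iD_{i+j}]=
\begin{cases}
2g_1\,, & j=0,\\
R_{j+1}(g_{j+1}-g_j)\,, & 1\leq j\leq m-2,\\
g_{2m-1}-R_mg_{m-1}\,, & j=m-1,\\
R_mg_m-g_{2m}\,, & j=m,\\
g_m^2\,, & j>m.
\end{cases}
\end{align}
The second line is at most zero. So is the third, because $g_{2m-1}\leq\lambda_1^mg_{m-1}\leq R_mg_{m-1}$. The fourth is at most $g_1$. Subtracting $g_m^2$, we see that the covariance is at most $2g_1$ for $j=0$, at most $g_1$ for $j=m$, and at most zero otherwise. Hence $\Var(D_1+\dots+D_w)\leq4wg_1$.

Let $e_m=\hat R_m-R_m$. The last bound and Eq.~\eqref{eq:var} give
\begin{align}\label{eq:two}
\E[(e_{m+1}-e_m)^2]\leq\frac{4g_1}{M}\,,\qquad \E[e_m^2]\leq\frac{2}{g_1M}\,,
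\end{align}
where the second inequality holds for $m=n$ as well. Writing $e_m^2-e_2^2$ as a telescoping sum, we find
\begin{align}
\max_{2\leq m\leq n}e_m^2\leq e_2^2+\sum_{m=2}^{n-1}|e_{m+1}-e_m|\,\big(|e_m|+|e_{m+1}|\big)\,.
\end{align}
By the Cauchy-Schwarz inequality and Eq.~\eqref{eq:two}, each term of the sum has mean at most $2\sqrt{8}/M$, since $g_1$ cancels. Also $\E[e_2^2]\leq2/M$ by Eq.~\eqref{eq:var}. The total is at most $[2+2\sqrt8\,(n-2)]/M\leq6n/M$, which proves Eq.~\eqref{eq:max}.

\section{Proofs of the Lower Bounds}

\subsection{Total number of copies}\label{app:total}

We use purified versions of the hard states of Ref.~\cite{cwyz}, with different constants. Let
\begin{align}
\ket{\psi_x}=\sqrt{1-x}\,\ket{00}+\sqrt{x}\,\ket{11}\,,
\end{align}
for which $R_n=(1-x)^n+x^n$. Take $x_0=1/(8n)$ and $x_1=x_0+5\eps/n\leq1/(4n)$. On $[x_0,x_1]$ we have $(1-x)^{n-1}\geq3/4$ and $x^{n-1}\leq1/8$, so $|dR_n/dx|\geq5n/8$. The two values of $R_n$ thus differ by more than $2\eps$. An estimator distinguishes the states with probability at least $2/3$, so their $N$-fold products have trace distance at least $1/3$.

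The overlap of the two states is $\cos\theta$, where $\theta=\arcsin\sqrt{x_1}-\arcsin\sqrt{x_0}$. On the same interval $x(1-x)\geq7/(64n)$, and so
\begin{align}
\theta^2\leq\frac{16n}{7}\,(x_1-x_0)^2\leq\frac{58\,\eps^2}{n}\,.
\end{align}
The squared trace distance is $1-\cos^{2N}\theta\leq N\theta^2$. Requiring this to be at least $1/9$ gives Eq.~\eqref{eq:lower}.

\subsection{Number of copies per run}\label{app:width}

We follow the strategy of Ref.~\cite{cchl}, in which the probability of every transcript is bounded from below. As in Refs.~\cite{ye,zeng}, the hard instances are two spectra with matching low moments. Access to $B$ is handled by a Gaussian ensemble of pure states and an inequality for products of polynomials.

For $\phi\in\{0,\pi\}$, define a spectrum by
\begin{align}
\lambda_j=\frac{1+\cos\theta_j}{n}\,,\qquad\theta_j=\frac{2\pi j+\phi}{n}\,,
\end{align}
for $j=1,\dots,n$. The sum $\sum_j\cos(q\theta_j)$ vanishes for $1\leq q<n$ and equals $n\cos\phi$ for $q=n$. The function $(1+\cos\theta)^m$ is a cosine polynomial with leading term $2^{1-m}\cos(m\theta)$. The two spectra are therefore normalized and share $R_1,\dots,R_{n-1}$, while their values of $R_n$ differ by $4n/(2n)^n=4\eps_n$.

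Let $d=2^k$. For either spectrum, consider the random vector
\begin{align}
\ket{\chi}=\sum_{j=1}^n\sqrt{\lambda_j}\,\ket{u_j}\ket{v_j}\,,
\end{align}
where all entries of the $u_j,v_j\in\mathbb{C}^d$ are independent centered complex Gaussians of variance $1/d$. By Wick's theorem,
\begin{align}\label{eq:wick}
\Gamma_t:=\E\big[(\ket{\chi}\bra{\chi})^{\otimes t}\big]=\frac{1}{d^{2t}}\sum_{\sigma,\tau}p(\sigma^{-1}\tau)\,P_A(\sigma)P_B(\tau)\,.
\end{align}
Here $\sigma$ and $\tau$ run over the permutations of $t$ copies, and $p(\pi)$ is the product of the moments $R_\ell$ of the spectrum over the cycle lengths $\ell$ of $\pi$. Thus $\Gamma_t$ is the same for the two spectra when $t\leq n-1$.

Let $Z_t=\Tr\,\Gamma_t=\E\|\chi\|^{2t}$. We have $0\leq p\leq1$, with $p=1$ at the identity, and $\sum_\sigma\Tr P_A(\sigma)=d(d+1)\cdots(d+t-1)$. Hence for all $t$,
\begin{align}\label{eq:Z}
1\leq Z_t\leq e^{t^2/d}\,.
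\end{align}

Suppose that an algorithm uses $N\leq\sqrt d/2$ copies. By discarding copies at the end, we may assume that it always uses exactly $N$. We may also refine its measurements to have rank one. A transcript $z$ of all its outcomes then has probability
\begin{align}
\prod_r\big|\bra{\varphi_r}\,(\ket{\psi}^{\otimes t_r})\big|^2\,,
\end{align}
where $r$ labels the runs. The sizes $t_r\leq n-1$ and the unnormalized vectors $\ket{\varphi_r}$ depend only on $z$, and $\sum_rt_r=N$. Any classical randomness is absorbed in the norms of the vectors.

We give the algorithm $\ket{\psi}=\ket{\chi}/\|\chi\|$, with the Gaussian distribution reweighted by $\|\chi\|^{2N}/Z_N$. The weight cancels the normalization, so $z$ occurs with probability
\begin{align}
\mathrm{P}_\phi(z)=\frac{1}{Z_N}\,\E\prod_r|f_r|^2\,,\qquad f_r=\bra{\varphi_r}\,(\ket{\chi}^{\otimes t_r})\,,
\end{align}
where $\E$ is the unweighted Gaussian average. Each $f_r$ is a homogeneous polynomial in the entries of the $u_j$ and $v_j$, and does not involve their conjugates.

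We now use Bombieri's inequality~\cite{bombieri}. For a homogeneous polynomial $f=\sum_\alpha f_\alpha y^\alpha$ of degree $a$, let $[f]^2=\sum_\alpha|f_\alpha|^2\alpha!/a!$. If $h$ is homogeneous of degree $b$, the inequality states that
\begin{align}
(a+b)!\,[fh]^2\geq a!\,[f]^2\;b!\,[h]^2\,.
\end{align}
For independent standard complex Gaussian variables, $\E|f|^2=a!\,[f]^2$. Thus $\E|fh|^2\geq\E|f|^2\,\E|h|^2$, and by homogeneity this also holds for variance $1/d$. Applying it repeatedly, and using Eq.~\eqref{eq:Z}, we obtain
\begin{align}
\mathrm{P}_\phi(z)\geq e^{-N^2/d}\prod_r\frac{\bra{\varphi_r}\Gamma_{t_r}\ket{\varphi_r}}{Z_{t_r}}\,.
\end{align}
The product on the right is a probability distribution over $z$, namely the one obtained by feeding the state $\Gamma_t/Z_t$ to each run of size $t$. It does not depend on $\phi$. The total variation distance between $\mathrm{P}_0$ and $\mathrm{P}_\pi$ is therefore at most
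\begin{align}\label{eq:tv}
1-e^{-N^2/d}\leq1/4\,.
\end{align}

It remains to show that an estimator of $R_n$ would reveal $\phi$. The $n$-th moment of $\ket{\psi}$ is a function of the Gram matrices of the $u_j$ and of the $v_j$. This function does not depend on $d$. It is continuous where both matrices are the identity, and there it equals $\sum_j\lambda_j^n$. Let $F$ be the event that it differs from this value by $\eps_n$ or more. Under the Gaussian distribution, both Gram matrices converge in probability to the identity as $d\to\infty$, so $\Pr(F)\to0$. By the Cauchy-Schwarz inequality and Eq.~\eqref{eq:Z}, the probability of $F$ after reweighting is at most
\begin{align}
\frac{\sqrt{Z_{2N}\Pr(F)}}{Z_N}\leq e^{1/2}\sqrt{\Pr(F)}\,.
\end{align}
This is below $1/20$ for both spectra once $k$ is large enough.

Outside $F$, an estimate with error at most $\eps_n$ is closer to the $n$-th moment of the true spectrum than to that of the other one. The algorithm would thus identify $\phi$ with probability at least $(19/20)(2/3)=19/30$. This requires a total variation distance of at least $4/15$, which contradicts Eq.~\eqref{eq:tv} and proves Eq.~\eqref{eq:width}.

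\end{document}
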